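\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title{On almost Gauduchon flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lafuente and Stanfield proved that a compact Hermitian manifold with a flat Gauduchon connection, other than the Chern or Strominger connection, is K\"ahler. We determine what happens when the curvature is only small. The curvature of such a connection bounds the torsion, with a constant independent of the manifold. If the curvature is small relative to the diameter, then the manifold is biholomorphic to a finite quotient of a nilmanifold with a left-invariant complex structure. Up to finite covers, all such nilmanifolds occur. This is a holomorphic version of the almost flat theorem of Gromov and Ruh. It holds on the whole plane of canonical connections of Zhao and Zheng, with exactly six exceptions in each dimension $n\geq 3$.
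\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}\label{intro}

Let $(M^n,g)$ be a connected Hermitian manifold, $n\geq2$, with Riemannian connection $\nabla$, Chern connection $\nabla^c$ and Strominger (Bismut) connection $\nabla^s$. The \emph{Gauduchon connections} \cite{Gau} and the \emph{canonical connections} of Zhao and Zheng \cite{ZZ} are
$$D^r=\frac{1+r}{2}\nabla^c+\frac{1-r}{2}\nabla^s,\qquad D^r_s=(1-s)D^r+s\nabla,$$
where $(r,s)$ ranges over $\Omega=\{s\neq1\}\cup\{(0,1)\}$. We write $R^{r,s}$ for the curvature of $D^r_s$, $T$ for the Chern torsion, $\|\cdot\|$ for the supremum norm, and $d$ for the diameter.

Compact manifolds on which one of these connections is flat are well understood. For $\nabla^c$ they are quotients of complex Lie groups \cite{Boo}, and for $\nabla^s$ they are quotients of Samelson spaces \cite{WYZ}. For $\nabla$ they are finitely covered by flat tori with orthogonal complex structures, which need not be K\"ahler \cite{BSV,KYZ,WYaZ}.

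For the other Gauduchon connections, Yang and Zheng \cite{YZ} conjectured that flatness forces $g$ to be K\"ahler. Angella, Otal, Ugarte and Villacampa \cite{AOUV} conjectured the same when the curvature merely has the K\"ahler symmetries. After partial results in \cite{YZ,FZ,ZZ}, both conjectures were proved by Lafuente and Stanfield \cite{LS}. The connections with $s\neq0$ were treated in \cite{ZZ}. The outcome is that flatness implies K\"ahlerness unless $(r,s)$ lies in
$$\mathcal E=\{(1,0),\ (-1,0),\ (0,1),\ (0,-1),\ (-1,2),\ (\tfrac13,-2)\}.$$
The first three points are $\nabla^c$, $\nabla^s$ and $\nabla$. The last three are the connections called $\nabla'$, $\nabla^+$ and $\nabla^-$ in \cite{ZZ}.

These theorems concern exact identities, and they leave only finite quotients of complex tori. In Riemannian geometry the next step after the flat case is the theorem of Gromov and Ruh \cite{Gro,Ruh}: a compact manifold whose curvature is small compared with $d^{-2}$ is diffeomorphic to an infra-nilmanifold. In this article we take that step for canonical connections, with a conclusion about the complex structure.

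The first difficulty is that a bound on $R^{r,s}$ gives no obvious bound on the torsion. We show that it does give one.

\begin{theorem}\label{thm1}
Let $(r,s)\in\Omega\setminus\mathcal E$. There is a constant $C=C(n,r,s)$ such that every compact Hermitian manifold $(M^n,g)$ satisfies
$$\|T\|^2\leq C\,\|R^{r,s}\|.$$
If moreover $(r,s)\neq(\frac12,0)$, then the Riemannian curvature is also bounded by $C\|R^{r,s}\|$.
\end{theorem}

No assumption is made on the diameter, the volume or the injectivity radius.

By a \emph{complex nilmanifold} we mean a compact quotient $\Gamma\backslash G$, where $G$ is a simply connected nilpotent real Lie group with a left-invariant complex structure and $\G\Gamma$ is a discrete subgroup. A \emph{complex infra-nilmanifold} is the quotient of a complex nilmanifold by a finite group of affine biholomorphisms acting freely. Here a map is affine if it is induced by an automorphism of $G$ composed with a left translation. Our main result is the following.

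\begin{theorem}\label{thm2}
Let $(r,s)\in\Omega\setminus\mathcal E$. There is $\varepsilon=\varepsilon(n,r,s)>0$ such that every compact Hermitian manifold $(M^n,g)$ with
$$\|R^{r,s}\|\,d^2\leq\varepsilon$$
is biholomorphic to a complex infra-nilmanifold. The order of the finite group is bounded in terms of $n$.
\end{theorem}

In particular, a finite cover of $M$ has trivial canonical bundle \cite{BDV}, and $M$ admits a K\"ahler metric only if it is finitely covered by a complex torus \cite{BG}. Theorem \ref{thm2} follows from Theorem \ref{thm1} and the next statement. In it $D$ is any Hermitian connection, that is, $Dg=0$ and $DJ=0$, with curvature $R^D$ and torsion $T^D$.

\begin{theorem}\label{thm3}
There are $\varepsilon(n)>0$ and $w(n)$ with the following property. If a compact Hermitian manifold $(M^n,g)$ has a Hermitian connection $D$ with
$$\big(\|R^D\|+\|T^D\|^2\big)\,d^2\leq\varepsilon(n),$$
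then $M$ is biholomorphic to a complex infra-nilmanifold whose finite group has order at most $w(n)$.
\end{theorem}

The Gromov--Ruh theorem identifies only the smooth manifold. This does not determine the complex structure, since even a torus carries complex structures that are not invariant. Theorem \ref{thm3} asserts that $J$ is exactly invariant, and not just close to an invariant tensor. We know of no earlier result of this kind.

Neither the conclusion of Theorem \ref{thm2} nor the set $\mathcal E$ can be improved.

\begin{theorem}\label{thm4}
\begin{enumerate}
\item For every $(r,s)\in\Omega$ and $\varepsilon>0$, every complex nilmanifold is a finite holomorphic cover of a Hermitian manifold with $\|R^{r,s}\|d^2\leq\varepsilon$. If its complex structure is nilpotent in the sense of \cite{CFGU}, it carries such a metric itself.
\item For every $(r,s)\in\mathcal E$ and $n\geq3$, there is a compact non-K\"ahler Hermitian manifold with $R^{r,s}=0$ which is not finitely covered by a complex nilmanifold.
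\end{enumerate}
\end{theorem}

Thus, up to passing to a common finite cover, complex nilmanifolds are characterized among all compact complex manifolds by a single curvature inequality.

We now indicate the proofs and their debts. Theorem \ref{thm1} is proved in Section \ref{tor} by a blow-up argument, whose input is the torsion identities of \cite{ZZ} and the local rigidity theorems of \cite{ZZ,LS}. The connection $D^0$ needs a separate elliptic estimate.

Section \ref{hol} produces an almost parallel unitary frame on a finite cover. For real frames this step is due to Gromov and Ruh; see also \cite{BK,Gh2}. We prove the unitary version in full, using a limit group in the manner of Fukaya and Yamaguchi \cite{FY}.

The main step is in Section \ref{inv}, where this frame is deformed into one with constant structure functions. The idea of achieving this by an elliptic equation belongs to Ruh \cite{Ruh} and Ghanaat \cite{Gh1}, whose deformations take place among real frames. We deform among $(1,0)$-frames only, so that half as many unknowns are available, and impose a Coulomb gauge on the operator $\dbar$ alone. The integrability of $J$ supplies the missing equations.

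Our constants come from compactness arguments and are not effective. We do not classify almost flat metrics for the six exceptional connections.

\section{Curvature controls torsion}\label{tor}

We give $\C^n$ the Euclidean norm for which unitary coframes are isometries, and let $B_\rho$ be its ball of radius $\rho$ about the origin.

Let $D$ be a Hermitian connection on a compact Hermitian manifold $M$, and fix a unitary frame at a point $x$. Let $\Phi:\C^n\to M$ be the exponential map of $D$ at $x$, and transport the frame along the geodesics from $x$. We obtain on $\C^n$ a $\C^n$-valued form $\varphi$ and a $\mathfrak u(n)$-valued form $\theta$ with
\begin{equation}\label{eq:str}
d\varphi=-\theta\wedge\varphi+\tau,\qquad d\theta=-\theta\wedge\theta+\Theta,
\end{equation}
where $\tau$ and $\Theta$ represent $T^D$ and $R^D$. We call this the \emph{radial gauge} at $x$. The map $\Phi$ is smooth, but in general not holomorphic.

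For $z,v\in\C^n$ put $a(\lambda)=\lambda\varphi_{\lambda z}(v)$ and $b(\lambda)=\lambda\theta_{\lambda z}(v)$. Contracting \eqref{eq:str} with the radial vector field gives Cartan's equations
\begin{equation}\label{eq:cartan}
a'=v+bz+\tau(z,a),\qquad b'=\Theta(z,a),\qquad a(0)=0,\quad b(0)=0.
\end{equation}
Gronwall's inequality then gives the following.

\begin{lemma}\label{lemma1}
If $\kappa=\|T^D\|\rho+\|R^D\|\rho^2\leq1$, then on $B_\rho$ we have $|\varphi-dz|\leq C\kappa$ and $|\theta|\leq C\|R^D\|\rho$, where $C=C(n)$.
\end{lemma}

Now fix $(r,s)\in\Omega$ and set
$$t=1-r+rs,\qquad D=D^{1-t}.$$
The tensors $\gamma=D^0-\nabla^c$ and $\beta=\nabla-D^0$ are linear in $T$, and
$$D=\nabla^c+t\gamma,\qquad D^r_s=D+s\beta.$$
Since $\beta$ anticommutes with $J$, the $J$-linear part of $R^{r,s}$ is $R^D+s^2\beta\wedge\beta$, and its $J$-antilinear part is $s\,d^D\beta$.

We write $P\equiv P'$ if $P-P'$ is a linear expression in $R^{r,s}$ with coefficients depending only on $n,r,s$. The symbol $q(T)$ stands for any universal quadratic expression in $T$ and $\overline T$. In this notation,
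\begin{equation}\label{eq:RD}
R^D\equiv q(T).
\end{equation}

Under a unitary frame write $T(e_i,e_k)=2\sum_jT^j_{ik}e_j$ and $\eta_k=\sum_iT^i_{ik}$. Indices after a comma denote derivatives with respect to $D$. As in \cite{ZZ}, for given $i,j,k,\ell$ put
\begin{gather*}
\mathsf x=T^j_{ik,\bar\ell}-T^\ell_{ik,\bar j},\qquad
\mathsf y=\overline{T^i_{j\ell,\bar k}-T^k_{j\ell,\bar i}},\qquad
\mathsf w=\sum_mT^m_{ik}\overline{T^m_{j\ell}},\\
v^j_i=\sum_mT^j_{im}\overline{T^k_{\ell m}},\quad
v^j_k=\sum_mT^j_{km}\overline{T^i_{\ell m}},\quad
v^\ell_i=\sum_mT^\ell_{im}\overline{T^k_{jm}},\quad
v^\ell_k=\sum_mT^\ell_{km}\overline{T^i_{jm}}.
\end{gather*}
Every Hermitian manifold satisfies
\begin{align}
T^j_{ik,\ell}+T^j_{k\ell,i}+T^j_{\ell i,k}&=q(T),\label{eq:i1}\\
s\,T^j_{ik,\ell}&\equiv q(T),\label{eq:i2}\\
s\,\big(\mathsf x+2(t-1)\mathsf w\big)&\equiv0,\label{eq:i3}\\
t\,\big(T^j_{ik,\ell}-T^j_{i\ell,k}\big)&\equiv q(T),\label{eq:i4}\\
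2(t-1)T^j_{ik,\bar\ell}+t\,\mathsf y&\equiv-2t(t-1)(\mathsf w+v^j_i-v^j_k)+(t^2-s^2)(v^\ell_i-v^\ell_k).\label{eq:i5}
\end{align}
These are the five identities of \cite[Lemma 10]{ZZ}, with the curvature terms retained. The first is the $(3,0)$-part of the first Bianchi identity of $\nabla^c$. In \eqref{eq:i2} and \eqref{eq:i3}, the difference of the two sides is a component of the $J$-antilinear part of $R^{r,s}$. In \eqref{eq:i4} it comes from the $(2,0)$-component of the $J$-linear part, and in \eqref{eq:i5} from the skew-symmetrized $(1,1)$-component.

\begin{lemma}\label{lemma2}
\begin{enumerate}
\item If $(t,s)\neq(0,0)$, then $T^j_{ik,\ell}\equiv q(T)$.
\item If $(t,s)\neq(\frac12,0)$, then $\mathsf x\equiv q(T)$. If also $t\neq1$, then $T^j_{ik,\bar\ell}\equiv q(T)$.
\item If $(t,s)=(\frac12,0)$, then $|T|^2+|\eta|^2\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from \eqref{eq:i2} if $s\neq0$. If $t\neq0$, it follows by subtracting $t^{-1}$ times \eqref{eq:i4} from \eqref{eq:i1}.

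Skew-symmetrizing \eqref{eq:i5} in $j,\ell$ gives
$$(t-1)\mathsf x+t\,\mathsf y\equiv Q:=-2t(t-1)\mathsf w-\tfrac12(3t^2-2t-s^2)(v^j_i-v^j_k-v^\ell_i+v^\ell_k).$$
Exchanging $(ik)$ with $(j\ell)$ and conjugating interchanges $\mathsf x$ and $\mathsf y$ and fixes $Q$. Hence $\mathsf x\equiv\mathsf y$ and $(2t-1)\mathsf x\equiv Q$. Together with \eqref{eq:i3} and \eqref{eq:i5}, this proves the second part.

If $(t,s)=(\frac12,0)$ we get $Q\equiv0$. Putting $j=i$, $\ell=k$ and summing turns $Q$ into $\frac14(|T|^2+|\eta|^2)$.
\end{proof}

The case $t=1$ requires two pointwise facts. They are contained in \cite{ZZ}, the second one in the proof of Proposition 1 there. We include short proofs.

\begin{lemma}\label{lemma3}
Let $T^j_{ik}=-T^j_{ki}$ be complex numbers.
\begin{enumerate}
\item If $v^\ell_i=v^\ell_k$ for all indices, then $T=0$.
\item If $v^j_i-v^j_k+v^\ell_i-v^\ell_k=0$ for all indices, then $\eta=0$.
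\end{enumerate}
\end{lemma}

\begin{proof}
Choose the frame so that $\eta_k=|\eta|\delta_{kn}$.

In the first case, putting $\ell=k$, $j=i$ and summing over $k$ gives $\sum_{k,m}|T^k_{im}|^2=|\eta|\,\overline{T^i_{in}}$ for each $i$. Taking $i=n$ we find $T^k_{nm}=0$ for all $k,m$. So $\eta=0$, and then $T=0$.

In the second case suppose $\eta\neq0$. Putting $j=i$ and summing gives
$$|\eta|\big(\overline{T^k_{\ell n}}-T^\ell_{kn}\big)=\sum_{i,m}T^i_{km}\overline{T^i_{\ell m}}-\sum_{i,m}T^\ell_{im}\overline{T^k_{im}}.$$
The left side is skew-Hermitian in $k,\ell$ and the right side is Hermitian, so both vanish. After a unitary change of $e_1,\dots,e_{n-1}$ we therefore have $T^\ell_{kn}=\lambda_k\delta_{k\ell}$, with $\lambda_k$ real, $\lambda_n=0$ and $\sum\lambda_k=|\eta|$. The hypothesis with $j=\ell=n$, and with $i=j=n$, $\ell=k$, now reads
$$(\lambda_i+\lambda_k)T^n_{ik}=0,\qquad \sum_m|T^n_{km}|^2=\lambda_k^2.$$
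Hence $|\eta|=\sum_{\lambda_k\neq0}\sum_m\lambda_k^{-1}|T^n_{km}|^2$. In this sum the terms $(k,m)$ and $(m,k)$ cancel, which is a contradiction.
\end{proof}

We use two rigidity theorems, neither of which assumes compactness or completeness.
\begin{itemize}
\item[(R1)] \cite[Theorem 3.1]{LS} If $r\neq\pm1$, $D^r$ is flat and $|\eta|$ attains a maximum, then $g$ is K\"ahler.
\item[(R2)] \cite[Theorem 4]{ZZ} If $(r,s)\in\Omega\setminus\mathcal E$, $s\neq0$ and $D^r_s$ is flat, then $g$ is K\"ahler.
\end{itemize}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Suppose the first inequality fails. After rescaling, there are compact Hermitian manifolds $M_\nu$ with $\|T\|=1$ and $\|R^{r,s}\|\to0$. By \eqref{eq:RD} and Lemma \ref{lemma1}, the radial gauges of $D$ satisfy $|\varphi-dz|\leq C\rho$ and $|\theta|\leq C$ on $B_\rho$ for small $\rho$, uniformly in $\nu$ and in the base point. We distinguish four cases.

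\smallskip
\emph{Case 1: $(t,s)=(\frac12,0)$.} Lemma \ref{lemma2}(3) gives a contradiction at once.

\smallskip
\emph{Case 2: $t=1$ and $s\neq0$.} Here $r=0$, so $s^2\neq1$. By \eqref{eq:i3} we have $\mathsf x\equiv0$, hence $\mathsf y\equiv0$. Then \eqref{eq:i5} gives $v^\ell_i\equiv v^\ell_k$. A limit of the torsion tensors at maximum points of $|T|$ contradicts Lemma \ref{lemma3}(1).

\smallskip
\emph{Case 3: $t=1$ and $s=0$.} Now \eqref{eq:i5} reads $\mathsf y\equiv v^\ell_i-v^\ell_k$. Its symmetric part in $j,\ell$ and its trace give
$$v^j_i-v^j_k+v^\ell_i-v^\ell_k\equiv0,\qquad 2\sum_k\eta_{k,\bar k}\equiv|T|^2-|\eta|^2.$$
By the first relation and Lemma \ref{lemma3}(2), $\|\eta\|\to0$.

Take the radial gauge at a maximum point of $|T|$. Let $e_\ell$ be the frame dual to $\varphi$, and let $\zeta\geq0$ be a fixed cutoff function on $B_\rho$ equal to $1$ near $0$. Since $d\varphi$ is bounded, so are the divergences of the $e_\ell$. Integrating the second relation by parts against $\zeta$ therefore gives
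\begin{equation}\label{eq:L2}
\int\zeta|T|^2\to0.
\end{equation}
On the other hand, Lemma \ref{lemma2}(1) shows that the derivatives $e_\ell(T^j_{ik})$ are bounded. Let $p=2n+1$. For compactly supported functions, the Calder\'on--Zygmund inequality gives $\|df\|_{L^p}\leq C\sum_\ell\|\partial f/\partial z_\ell\|_{L^p}$. Since $e_\ell=\partial/\partial z_\ell+O(\rho)$, the same inequality holds with $e_\ell$ in place of $\partial/\partial z_\ell$, provided $\rho$ was chosen small. So the functions $\zeta T^j_{ik}$ are bounded in $W^{1,p}$, hence uniformly H\"older continuous. As $|T(0)|=1$, this contradicts \eqref{eq:L2}.

\smallskip
\emph{Case 4: $t\neq1$ and $(t,s)\neq(\frac12,0)$.} Since $D^r_s\neq\nabla^c$, Lemma \ref{lemma2} gives $DT\equiv q(T)$. Choose any base points and take radial gauges. After passing to a subsequence, $T(0)$ converges.

Along each ray $T$ solves a fixed quadratic ordinary differential equation, up to an error which tends to zero uniformly. So $T$ converges uniformly on a fixed ball to a smooth function $T_\infty$. The torsion $\tau$ is linear in $T$, and by \eqref{eq:RD} the curvature $\Theta$ is quadratic in $T$ up to a small error. By \eqref{eq:cartan}, $\varphi$ and $\theta$ then converge uniformly to smooth forms $\varphi_\infty$ and $\theta_\infty$.

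The equations \eqref{eq:str}, and the equation expressing $dT$ through $\theta$ and $DT$, have uniformly convergent right-hand sides. They pass to the limit in the sense of distributions, hence classically. The form $d\varphi_\infty$ has no $(0,2)$-part, so $\varphi_\infty$ is a unitary coframe of a Hermitian structure on the ball. The form $\theta_\infty$ defines a Hermitian connection $D_\infty$. The torsion of $D_\infty-t\gamma(T_\infty)$ is the tensor $T_\infty$, of type $(2,0)$. So this is the Chern connection of the limit, and $D_\infty$ is its connection $D^{1-t}$. Finally, $R^{r,s}$ is a universal expression in $R^D$, $T$ and $DT$, all of which converge uniformly. Hence $D^r_s$ is flat on the limit.

First choose the base points at maxima of $|\eta|$. Then $|\eta_\infty|$ has a maximum at the origin, so the limit is K\"ahler by (R1) or (R2). Thus $\|\eta\|\to0$ along a subsequence. Along this subsequence choose the base points at maxima of $|T|$. The new limit has $\eta_\infty=0$, so it is again K\"ahler by (R1) or (R2). But $|T_\infty(0)|=1$, a contradiction.

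\smallskip
It remains to bound the Riemannian curvature when $(r,s)\neq(\frac12,0)$. We have $\nabla=D+(1-t)\gamma+\beta$. If $t\neq1$, then $R^D$, $DT$ and $|T|^2$ are all bounded by $C\|R^{r,s}\|$, which suffices. If $t=1$, the only derivatives of $T$ that occur in the curvature of $\nabla$ are those in $d^D\beta$. These are $T^j_{ik,\ell}$, $\mathsf x$ and their conjugates, and they are bounded by Lemma \ref{lemma2}.
\end{proof}

\section{Holonomy of almost flat Hermitian connections}\label{hol}

\begin{proposition}\label{prop1}
Let $M_\nu$ be compact Hermitian manifolds of dimension $n$ and diameter $1$, with Hermitian connections $D$ such that $\|R^D\|+\|T^D\|\to0$. After passing to a subsequence, there are a finite group $F\subset U(n)$, connected normal covers $\hat M_\nu\to M_\nu$, and unitary coframes $\varphi$ on $\hat M_\nu$, such that $\|d\varphi\|\to0$. The deck group is a subgroup of $F$, and its elements act by $f^*\varphi=f^{-1}\varphi$.
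\end{proposition}

We prove this in three steps. Let $E=\C^n\rtimes U(n)$, with Lie algebra $\mathfrak e$ and left Maurer--Cartan form $\varpi_0$.

The unitary frame bundle $P_\nu$ of $M_\nu$ carries the $\mathfrak e$-valued coframe $\varpi_\nu$ made of the tautological form and the connection form. It satisfies
\begin{equation}\label{eq:MC}
d\varpi_\nu+\tfrac12[\varpi_\nu,\varpi_\nu]=o(1).
\end{equation}
A radial gauge identifies $\Phi_\nu^*P_\nu$ with $E$, and so gives a map $\pi_\nu:E\to P_\nu$. By Lemma \ref{lemma1}, the pull-back of $\varpi_\nu$, again denoted $\varpi_\nu$, converges to $\varpi_0$ uniformly on compact sets. All statements below refer to a fixed compact set and to large $\nu$. In particular $\Phi_\nu$ is an almost isometric local diffeomorphism there, and paths of bounded length in $M_\nu$ can be lifted.

Let $\Lambda_\nu=\pi_\nu^{-1}(\pi_\nu(1))$. By path lifting, each $\lambda\in\Lambda_\nu$ determines a unique $U(n)$-equivariant map $\gamma_\lambda$ with
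$$\gamma_\lambda(1)=\lambda,\qquad \pi_\nu\circ\gamma_\lambda=\pi_\nu.$$
These maps preserve $\varpi_\nu$. Their compositions and inverses are maps of the same kind, and any two points with the same image under $\pi_\nu$ are related by one of them. If $\lambda_\nu\to\lambda$, then $\gamma_{\lambda_\nu}$ converges in $C^1$ to left translation by $\lambda$.

After passing to a subsequence, $\Lambda_\nu$ converges on compact sets to a closed subset $\mathcal G\subset E$, which is a subgroup by the preceding remarks. It acts cocompactly on $\C^n$, since the diameters equal $1$. Let $\mathfrak g$ be its Lie algebra.

\begin{lemma}\label{lemma4}
There is a flag $0=W_0\subset\dots\subset W_m=\mathfrak g$ of $\Ad(\mathcal G)$-invariant subspaces such that each $W_j/W_{j-1}$ contains an $\Ad(\mathcal G)$-invariant lattice. In particular $\mathfrak g$ is nilpotent.
\end{lemma}

\begin{proof}
Let $\delta_\nu\to0$ be positive numbers, and let $\mu_\nu\in\Lambda_\nu$ satisfy $\delta_\nu^{-1}\log\mu_\nu\to Y$. We claim that
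\begin{equation}\label{eq:disp}
\gamma_{\mu_\nu}(h)=\exp\big(\delta_\nu Y+o(\delta_\nu)\big)\,h
\end{equation}
uniformly for $h$ in compact sets.

The point $h$ is the image of $1$ under the composition $\Psi$ of the flows of two $\varpi_\nu$-constant vector fields, one horizontal and one vertical. Since $\gamma_{\mu_\nu}$ commutes with these flows, $\gamma_{\mu_\nu}(h)=\Psi(\mu_\nu)$. By \eqref{eq:MC}, a vector transported by the flow of a constant field $X$ satisfies $\xi'=-[X,\xi]+o(1)|\xi|$ in the coframe $\varpi_\nu$. So $d\Psi=\Ad_{h^{-1}}+o(1)$ in this coframe. Applying $\Psi$ to the short path from $1$ to $\mu_\nu$ gives \eqref{eq:disp}.

For a sequence $\delta=(\delta_\nu)$ tending to zero, let $L(\delta)\subset\mathfrak e$ be the limit of the sets $\delta_\nu^{-1}\log\Lambda_\nu$, where the logarithm is taken near $1$ and we pass to a subsequence if needed. Then \eqref{eq:disp} has three consequences.
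\begin{enumerate}
\item[(a)] $L(\delta)$ is a closed additive subgroup. This follows by composing and inverting the maps $\gamma_{\mu_\nu}$.
\item[(b)] $L(\delta)$ is $\Ad(\mathcal G)$-invariant. Indeed, if $\lambda_\nu\to\lambda$, then
$$\gamma_{\lambda_\nu}\gamma_{\mu_\nu}\gamma_{\lambda_\nu}^{-1}(1)=\exp\big(\delta_\nu\Ad_\lambda Y+o(\delta_\nu)\big).$$
\item[(c)] $\operatorname{span}L(\delta)\subset\mathfrak g$. If $\delta'_\nu/\delta_\nu\to0$, then $\operatorname{span}L(\delta')\subset L(\delta)$. Both statements follow by iterating $\gamma_{\mu_\nu}$, since $\gamma_{\mu_\nu}^k(1)=\exp(k\delta_\nu Y+o(k\delta_\nu))$ while $k\delta_\nu$ stays bounded and small.
\end{enumerate}

Suppose $W=W_{j-1}\neq\mathfrak g$ has been constructed, and that $W=\operatorname{span}L(\delta')$ if $j>1$. Define
$$\delta_\nu=\min\big\{|\log\mu|:\ 1\neq\mu\in\Lambda_\nu,\ \operatorname{dist}(\log\mu,W)\geq\tfrac12|\log\mu|\big\}.$$
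Then $\delta_\nu\to0$, because $\mathfrak g$ contains a nonzero vector orthogonal to $W$. The group $L(\delta)$ contains a unit vector outside $W$.

If $j>1$, we may assume that $\delta'_\nu/\delta_\nu$ converges in $[0,\infty]$. A nonzero limit would give $L(\delta)\subset W$, by rescaling or by (c). So the limit is $0$, and $W\subset L(\delta)$ by (c). Hence $L(\delta)=W\oplus(L(\delta)\cap W^\perp)$. By the definition of $\delta_\nu$, nonzero vectors of $L(\delta)\cap W^\perp$ have length at least $1$.

So $L(\delta)/W$ is an invariant lattice in $W_j/W$, where $W_j=\operatorname{span}L(\delta)$. This completes the induction. The identity component of $\mathcal G$ acts trivially on each lattice, so $\mathfrak g$ is nilpotent.
\end{proof}

\begin{lemma}\label{lemma5}
The image $F$ of $\mathcal G$ in $U(n)$ is finite.
\end{lemma}

\begin{proof}
The image of $\mathfrak g$ in $\mathfrak u(n)$ is nilpotent, hence abelian. Let $V\subset\C^n$ be its common kernel, which is preserved by $F$. Choose $X\in\mathfrak g$ whose rotation part is invertible on $V^\perp$.

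Since $\operatorname{ad}X$ is nilpotent on $\mathfrak g$, all translations in $\mathfrak g$ lie in $V$. These include $[\mathfrak g,\mathfrak g]$. So $\mathfrak g$ acts on $\C^n/V$ by commuting vector fields, and the unique zero of $X$ is their unique common zero. This point is fixed by $\mathcal G$. Cocompactness forces $V=\C^n$, so $\mathfrak g$ is a real subspace of translations.

The group $F$ acts orthogonally on $\mathfrak g$. By Lemma \ref{lemma4} it acts through a finite group. Since the orthogonal group of $\mathfrak g$ is compact, the image of the discrete group $\mathcal G/\exp\mathfrak g$ in the isometry group of $\C^n/\mathfrak g$ is discrete. It is also cocompact. By Bieberbach's theorem, $F$ acts on $\mathfrak g^\perp$ through a finite group as well.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop1}}]
Choose a representation of $U(n)$ and a vector $\xi$ in it whose stabilizer is $F$. Let $\sigma_0$ be the section of the associated bundle, pulled back to $B_4$, which equals $\xi$ in the radial gauge. Then $D\sigma_0=o(1)$ by Lemma \ref{lemma1}.

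Suppose $z,z'\in B_4$ have the same image in $M_\nu$. Then the radial frames at $z$ and $z'$ differ by a matrix which tends to $F$, because the maps $\gamma_\lambda$ converge to left translations by elements of $\mathcal G$. So $\sigma_0(z)-\sigma_0(z')=o(1)$.

Let $N_a(x)$ be the number of preimages of $x\in M_\nu$ in $B_a$. We have $N_3(x)\geq1$. We also have $N_4(x)\leq C(n)N_3(x)$. Indeed, $B_4$ is covered by $C(n)$ balls of radius $\frac12$, and each of them is moved injectively into $B_3$ by some $\gamma_\lambda$, since $B_2$ maps onto $M_\nu$.

Take a cutoff function $\zeta\geq0$ supported in $B_4$ and equal to $1$ on $B_3$, and set
$$\sigma(x)=\sum_{\Phi_\nu(z)=x}\zeta(z)\sigma_0(z)\Big/\sum_{\Phi_\nu(z)=x}\zeta(z).$$
Then $\sigma-\sigma_0=o(1)$ and
$$D\sigma=\sum\big(\zeta\,D\sigma_0+d\zeta\otimes(\sigma_0-\sigma)\big)\Big/\sum\zeta=o(1).$$
Composing with the nearest point projection, we may assume that $\sigma$, viewed as an equivariant function on $P_\nu$, takes values in the orbit of $\xi$. Then $\sigma^{-1}(\xi)\subset P_\nu$ is a principal $F$-bundle. Let $\hat M_\nu$ be one of its components.

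On $\hat M_\nu$ we have $\theta\cdot\xi=D\sigma=o(1)$. Since $\xi$ has finite stabilizer, $\theta=o(1)$. The tautological form $\varphi$ restricts to a unitary coframe with the required equivariance, and $d\varphi=o(1)$ by \eqref{eq:str}.
\end{proof}

\section{Invariance of the complex structure}\label{inv}

Let $\varphi$ be a global $(1,0)$-coframe on a complex manifold. Since $J$ is integrable,
\begin{equation}\label{eq:c}
d\varphi^a=\tfrac12\sum S^a_{bc}\,\varphi^b\wedge\varphi^c+\sum\Gamma^a_{b\bar j}\,\overline{\varphi}^j\wedge\varphi^b.
\end{equation}
We call $c=(S,\Gamma)$ the \emph{structure functions} of $\varphi$. We also regard $\Gamma$ as the matrix of $(0,1)$-forms for which $\dbar\varphi=\Gamma\wedge\varphi$.

\begin{proposition}\label{prop2}
There are $\varepsilon_0(n)>0$ and $C(n)$ with the following property. Let $M$ be a compact connected Hermitian manifold of diameter at most $1$, with a unitary coframe $\varphi_0$ such that $\|d\varphi_0\|\leq\varepsilon\leq\varepsilon_0$. Then there is a smooth map $A:M\to GL(n,\C)$ with $\|A-I\|\leq C\varepsilon$ such that $\varphi=A\varphi_0$ has constant structure functions, of size at most $C\varepsilon$.

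If a finite group $F\subset U(n)$ acts holomorphically on $M$ with $f^*\varphi_0=f^{-1}\varphi_0$, then also $f^*\varphi=f^{-1}\varphi$.
\end{proposition}

The manifold may be arbitrarily collapsed, so we need norms which do not see the collapse. In this section $C$ depends only on $n$, and $p=2n+1$. A large radius $\rho=\rho(n)$ is fixed in Lemma \ref{lemma6}, and $\varepsilon_0$ is then taken small in terms of $\rho$.

For $x\in M$, let $\Phi_x:B_\rho\to M$ be the exponential map of the flat connection which makes $\varphi_0$ parallel. By Lemma \ref{lemma1},
\begin{equation}\label{eq:chart}
|\Phi_x^*\varphi_0-dz|\leq C\rho\,\varepsilon.
\end{equation}
Call a smooth map $\Psi:B_2\to M$ \emph{admissible} if $|\Psi^*\varphi_0-dz|\leq\frac1{10}$. For a function or tensor $f$ on $M$ put
$$[f]=\sup_{\Psi\text{ admissible}}\big\|\,|f|\circ\Psi\,\big\|_{L^p(B_2)}.$$
By path lifting, an admissible $\Psi$ is surjective, and it factors as $\Phi_x\circ\Psi'$ with $x=\Psi(0)$, $\Psi':B_2\to B_3$ and $|d\Psi'-I|\leq\frac15$. Conversely, $\Phi_x$ is admissible on every ball of radius $2$ in $B_{\rho+2}$. Therefore
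\begin{equation}\label{eq:norm}
[f]\leq C\sup_x\|f\circ\Phi_x\|_{L^p(B_3)},\qquad \|f\circ\Phi_x\|_{L^p(B_\rho)}\leq C_\rho[f].
\end{equation}
On a given $M$ the norm $[\,\cdot\,]$ is equivalent to the $L^p$ norm. Since admissible maps are surjective, Morrey's inequality gives
\begin{equation}\label{eq:morrey}
\osc_Mu\leq C[du].
\end{equation}

The next lemma replaces the spectral gap of a torus. Let $\Delta$ be the Euclidean Laplacian.

\begin{lemma}\label{lemma6}
There are $\rho$ and $C$, depending only on $n$, with the following property. Let $u\in W^{1,p}(M)$. Suppose that for every $x$ we have $\Delta(u\circ\Phi_x)=\operatorname{div}H_x$ on $B_\rho$, where $\|H_x\|_{L^p(B_\rho)}\leq m$. Then $[du]\leq Cm$.
\end{lemma}

\begin{proof}
Write $u\circ\Phi_x=v+h$, where $v\in W^{1,p}_0(B_\rho)$ solves $\Delta v=\operatorname{div}H_x$ and $h$ is harmonic. Then $\|dv\|_{L^p}+\sup|v|\leq C_\rho m$. On $B_3$,
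$$|dh|\leq C\rho^{-1}\osc h\leq C\rho^{-1}(\osc_Mu+C_\rho m).$$
By \eqref{eq:norm} and \eqref{eq:morrey}, we get $[du]\leq C\rho^{-1}[du]+C_\rho m$, where the first constant does not depend on $\rho$. Now fix $\rho$ large.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop2}}]
For $\varphi=A\varphi_0$, let $\omega_A=\sqrt{-1}\sum\varphi^a\wedge\overline\varphi^a$, and write $\omega_0$ and $\Gamma_0$ for the objects attached to $\varphi_0$. The matrix $\Gamma$ of $\varphi$ is
$$\Gamma_A=\dbar A\,A^{-1}+A\Gamma_0A^{-1}.$$
We will solve the equation
\begin{equation}\label{eq:gauge}
d\big(\Gamma_A\wedge\omega_A^{n-1}\big)=0,
\end{equation}
and then show that it forces the structure functions to be constant.

\smallskip
\emph{Step 1: the linear equation.} Let $Y$ be a $(0,1)$-form in $L^p$. By Hodge theory there is a unique $u=GY\in W^{1,p}(M)$ of mean zero with
$$d\big((\dbar u-Y)\wedge\omega_0^{n-1}\big)=0,$$
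since this equation is $\dbar^*\dbar u=\dbar^*Y$. If $e_j$ is the frame dual to $\varphi_0$, it says that the vector field $\sum_j(\overline e_ju-Y(\overline e_j))\,e_j$ has zero divergence. By \eqref{eq:chart}, in each chart $\Phi_x$ it takes the form
$$\Delta u=\operatorname{div}H,\qquad |H|\leq C|Y|+C\varepsilon|du|.$$
Lemma \ref{lemma6} and \eqref{eq:norm} give $[du]\leq C[Y]+C\varepsilon[du]$. For small $\varepsilon_0$ we conclude that
\begin{equation}\label{eq:green}
[d\,GY]\leq C[Y].
\end{equation}

\smallskip
\emph{Step 2: solving \eqref{eq:gauge}.} Write $A=I+a$, with $a$ of mean zero. Then $\|a\|\leq C[da]$ by \eqref{eq:morrey}. Wedging with $\omega_0^{n-1}$ is an isomorphism from $(0,1)$-forms to $(n-1,n)$-forms, so we may define a matrix of $(0,1)$-forms $Y(a)$ by
$$\Gamma_A\wedge\omega_A^{n-1}=\big(\dbar a-Y(a)\big)\wedge\omega_0^{n-1}.$$
Equation \eqref{eq:gauge} becomes $a=GY(a)$. We have $Y(0)=-\Gamma_0$. For $|a|,|b|\leq\frac12$ we have, pointwise,
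$$|Y(a)-Y(b)|\leq C(|a|+|b|)\,|da-db|+C|a-b|\,(|da|+|db|+\varepsilon).$$
By \eqref{eq:green}, there is $C_1=C_1(n)$ such that for small $\varepsilon_0$ the map $a\mapsto GY(a)$ is a contraction of the set
$$\mathcal B=\{a\in W^{1,p}:\ a\text{ has mean zero},\ [da]\leq C_1\varepsilon\}.$$
Let $a$ be its unique fixed point.

Equation \eqref{eq:gauge} is a system in divergence form which is affine in $da$. Its coefficients are smooth functions of the point and of $a$, and its principal symbol is close to that of the Laplacian. Since $a$ is H\"older continuous, Schauder theory shows that $a$ is smooth.

If $F$ acts as in the statement, the map $a\mapsto f\,(f^*a)\,f^{-1}$ preserves both $\mathcal B$ and \eqref{eq:gauge}. By uniqueness it fixes $a$, so $f^*\varphi=f^{-1}\varphi$.

\smallskip
\emph{Step 3: the structure functions are constant.} Let $c=(S,\Gamma)$ be the structure functions of $\varphi$, and now let $e_j$ be the frame dual to $\varphi$. Since $d\varphi=dA\wedge\varphi_0+A\,d\varphi_0$, we have
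\begin{equation}\label{eq:csmall}
[c]\leq C\varepsilon.
\end{equation}
Differentiate \eqref{eq:c} and take the parts of type $(1,2)$ and $(2,1)$. Together with \eqref{eq:gauge}, this gives
\begin{equation}\label{eq:system}
\begin{aligned}
\overline e_k\Gamma^a_{b\bar j}-\overline e_j\Gamma^a_{b\bar k}&=Q_1(c),\\
\overline e_jS^a_{bc}+e_c\Gamma^a_{b\bar j}-e_b\Gamma^a_{c\bar j}&=Q_2(c),\\
\textstyle\sum_je_j\Gamma^a_{b\bar j}&=Q_3(c).
\end{aligned}
\end{equation}
Here the $Q_i$ are universal quadratic forms in $c$ and $\overline c$. For the last line we used that the divergence of $e_j$, with respect to $\omega_A^n$, is linear in $c$ and $\overline c$.

Write \eqref{eq:system} as $Lc=Q(c)$. In a chart $\Phi_x$, let $L_0$ be obtained from $L$ by replacing $e_j$ with $\partial_j=\partial/\partial z_j$. Then $|(L-L_0)c|\leq C\varepsilon|dc|$. We have the two identities
\begin{align*}
\sum_k\partial_k\dbar_k\Gamma^a_{b\bar j}&=\sum_k\partial_k\big(\dbar_k\Gamma^a_{b\bar j}-\dbar_j\Gamma^a_{b\bar k}\big)+\dbar_j\sum_k\partial_k\Gamma^a_{b\bar k},\\
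\sum_j\partial_j\dbar_jS^a_{bc}&=\sum_j\partial_j\big(\dbar_jS^a_{bc}+\partial_c\Gamma^a_{b\bar j}-\partial_b\Gamma^a_{c\bar j}\big)-\partial_c\sum_j\partial_j\Gamma^a_{b\bar j}+\partial_b\sum_j\partial_j\Gamma^a_{c\bar j}.
\end{align*}
They show that $\Delta=L_1L_0$, where $L_1$ is a homogeneous first order operator with constant coefficients.

Let $c_0$ be the value of $c$ at a point where $|c|$ is smallest. Since $L_1$ annihilates constants,
$$\Delta c=L_1\big(Q(c)-Q(c_0)+(L_0-L)c\big).$$
As $|c_0|\leq|c|$ everywhere, we have $|Q(c)-Q(c_0)|\leq C|c|\osc_Mc$. Lemma \ref{lemma6}, \eqref{eq:morrey} and \eqref{eq:csmall} now give
$$[dc]\leq C[c]\osc_Mc+C\varepsilon[dc]\leq C\varepsilon[dc].$$
For small $\varepsilon_0$ this forces $dc=0$. The bound $|c|\leq C\varepsilon$ follows from \eqref{eq:csmall}.
\end{proof}

The last ingredient is a form of the classical lemma of Zassenhaus.

\begin{lemma}\label{lemma7}
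There is a universal $\varepsilon_1>0$ with the following property. Let $G$ be a simply connected Lie group with a left-invariant metric such that $|[X,Y]|\leq\varepsilon_1|X||Y|$ on its Lie algebra. If a discrete subgroup $\Gamma$ has $\operatorname{diam}(\Gamma\backslash G)\leq2$, then $G$ is nilpotent.
\end{lemma}

\begin{proof}
We argue by induction on $\dim G$. For small $\varepsilon_1$, the exponential map is an almost isometric local diffeomorphism on the ball of radius $20$. Let $\Sigma=\{X:|X|\leq8,\ \exp X\in\Gamma\}$. For any unit vector $v$, lifting a path of length at most $2$ from $\exp(5v)$ to $\Gamma$ gives $X\in\Sigma$ with $|X-5v|\leq3$. So $\Sigma$ spans the Lie algebra.

Let $X$ be a shortest nonzero element of $\Sigma$. For $Y\in\Sigma$ put $X'=e^{\operatorname{ad}Y}X$. Then $\exp X'\in\Gamma$ and $|X'-X|\leq C\varepsilon_1|X|$. By the Campbell--Hausdorff formula, $\exp(-X)\exp X'=\exp Z$, where
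$$\tfrac12|X'-X|\leq|Z|\leq2|X'-X|<|X|.$$
Since $Z\in\Sigma$, we get $Z=0$ and $X'=X$. As $\operatorname{ad}Y$ is small, this gives $[Y,X]=0$. So $X$ is central.

The subgroup $\exp(\R X)$ is closed, and it meets $\Gamma$ in a cocompact subgroup. The quotient of $G$ by it is simply connected, and the image of $\Gamma$ is discrete. With the quotient metric it satisfies the same hypotheses, so it is nilpotent. Hence so is $G$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Suppose the theorem is false. Then there are $M_\nu$ of diameter $1$ with $\|R^D\|+\|T^D\|\to0$, such that $M_\nu$ is not a complex infra-nilmanifold with finite group of order at most $\nu$.

Apply Proposition \ref{prop1}. The covers $\hat M_\nu$ have diameter at most $2|F|$. After a fixed rescaling, Proposition \ref{prop2} applies to them for large $\nu$. It gives a $(1,0)$-coframe $\varphi$ with constant structure functions that tend to zero, whose metric has diameter at most $2$.

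The real and imaginary parts of the dual frame span a Lie algebra of complete vector fields. So $\hat M_\nu=\Gamma\backslash G$, where $G$ is simply connected, $\Gamma$ is discrete and $\varphi$ is left-invariant. Since $\varphi$ spans the $(1,0)$-forms, the complex structure is left-invariant. By Lemma \ref{lemma7}, $G$ is nilpotent.

Each deck transformation changes $\varphi$ by a constant matrix, so it is affine. Hence $M_\nu$ is a complex infra-nilmanifold with finite group of order at most $|F|$. This is a contradiction for large $\nu$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Take the Hermitian connection $D=D^{1-t}$, where $t=1-r+rs$. Its torsion is linear in $T$. By \eqref{eq:RD} and Theorem \ref{thm1},
$$\|R^D\|+\|T^D\|^2\leq C\big(\|R^{r,s}\|+\|T\|^2\big)\leq C'\|R^{r,s}\|.$$
So Theorem \ref{thm3} applies.
\end{proof}

\section{Examples and the exceptional connections}\label{ex}

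\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
(1) Let $\Gamma\backslash G$ be a complex nilmanifold, and fix a left-invariant Hermitian metric on $G$. Then $|R^{r,s}|$ is a constant which does not depend on the lattice.

Let $X_1,\dots,X_{2n}$ be a Malcev basis for $\Gamma$, and let $\Gamma_k$ be the group generated by the elements $\exp(X_j/k)$. It is a finitely generated subgroup of the rational points of $G$ containing $\Gamma$, so it is a lattice \cite[Chapter II]{Rag}. It contains all products
$$\exp(m_1X_1/k)\cdots\exp(m_{2n}X_{2n}/k),\qquad m_j\in\mathbb Z.$$
These are $O(1/k)$-dense in a compact fundamental domain for $\Gamma$. So the diameter of $\Gamma_k\backslash G$ tends to zero, which proves the first claim.

If the complex structure is nilpotent, there is an invariant $(1,0)$-coframe such that $d\varphi^j$ involves only the $\varphi^k$ and $\overline\varphi^k$ with $k<j$. Declare the forms $\delta^{3^j}\varphi^j$ to be unitary. As $\delta\to0$, the structure constants and the diameter both tend to zero. Since $R^{r,s}$ is quadratic in the structure constants, the second claim follows.

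(2) For $\nabla^c$, take a compact quotient of $SL(2,\C)$ with a left-invariant Hermitian metric. For $\nabla^s$, take the Hopf surface $S^3\times S^1$ with a bi-invariant metric. On it, $\nabla^s$ and $\nabla^+=2\nabla-\nabla^s$ are the flat connections of the left and right trivializations, in some order. Neither manifold is aspherical, so neither is covered by a nilmanifold.

For $\nabla$, take a flat six-torus with an orthogonal complex structure which admits no K\"ahler metric \cite{BSV,KYZ}. A complex nilmanifold covering it would have abelian fundamental group. It would then be a complex torus, and the quotient would admit a K\"ahler metric.

The connections $\nabla'$ and $\nabla^-$ are obtained from $\nabla$ and $\nabla^+$ by keeping $t$ and changing the sign of $s$. This preserves the $J$-linear part of the curvature and changes the sign of its $J$-antilinear part. So they are flat on the same examples. Products with flat complex tori give examples in all higher dimensions.
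\end{proof}

\end{document}
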